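# Tukey-idempotency beyond P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou, Dobrinen and Özalp proved that the strong P-points are exactly the P-points $U$ with $U<_T U\cdot U$. We show in ZFC that "P-point" can be weakened here to "not Katětov above every iterated Fréchet filter". Consequently, the generic ultrafilter of every Borel quotient $\mathcal P(\omega)/I$ that adds no reals is Tukey-idempotent. Whether the hypothesis can be removed altogether is independent of ZFC. Under CH we construct a non-P-point that is not Tukey-idempotent, and deduce that Fubini products need not commute up to Tukey equivalence. Under $\diamondsuit$ we construct an ultrafilter that is not Tukey top but whose Fubini square is.

## 1. Introduction

An *ultrafilter* is a nonprincipal ultrafilter on a countable set, usually $\omega$, ordered by $\supseteq$. Products of orders, including $\omega^\omega$ and $U^\omega$, are ordered coordinatewise. The Fubini product is
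$$U\cdot V=\{A\subseteq\omega\times\omega:\{n:\{i:(n,i)\in A\}\in V\}\in U\}.$$
An ultrafilter $U$ is *Tukey-idempotent* if $U\cdot U\equiv_T U$. A directed set is *Tukey top* if it is Tukey equivalent to $[\mathfrak c]^{<\omega}$.

### Previous results

Our starting point is the following theorem, which builds on [5] and [8].

**Theorem 1.1** (Benhamou–Dobrinen–Özalp [3, Theorem 2.5]). *For an ultrafilter $U$ the following are equivalent:*

1. *$U$ is a strong P-point (equivalently, Mathias forcing with $U$ adds no dominating real);*
2. *$\omega^\omega\not\le_T U$;*
3. *$U$ is a P-point and $U<_T U\cdot U$.*

This leaves open whether "P-point" is needed in (3), that is, whether every non-P-point is Tukey-idempotent. To our knowledge, all previously known non-idempotent ultrafilters are P-points. The best earlier results on this and two related problems are as follows.

* **Idempotency.** Benhamou and Dobrinen [2] gave a criterion for idempotency in terms of pseudo-intersections modulo an ideal. They verified it for Milliken–Taylor ultrafilters and for the generic ultrafilters of $\mathcal P(\omega^\alpha)/\mathrm{fin}^{\otimes\alpha}$. In [3], idempotency is proved for generic ultrafilters of locally $F_\sigma$ ideals and of a class of topological Ramsey spaces. Question 5.2 of [3] asks about other quotients $\mathcal P(\omega)/I$.
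* **Commutativity.** The equivalence $U\cdot V\equiv_T V\cdot U$ was proved for rapid P-points by Dobrinen and Todorcevic [8], for all P-points by Milovich [11], and for a large class closed under Fubini sums by Benhamou [1]. The general case is posed as an open problem in [2].
* **Non-top ultrafilters.** Benhamou and Wu [4] record as open whether the Fubini or Cartesian product of two non-top ultrafilters must be non-top. Cancino-Manríquez and Zapletal [6] proved it consistent that every ultrafilter is Tukey top.

### New results

The *Fréchet sum* of filters $\mathcal F_n$ on sets $S_n$ ($n<\omega$) is the filter of those $A\subseteq\bigcup_n\{n\}\times S_n$ whose $n$-th section belongs to $\mathcal F_n$ for all but finitely many $n$. The *iterated Fréchet filters* form the smallest class that contains the trivial filter on a one-point set and is closed under Fréchet sums. Up to isomorphism, they include the dual filter $\mathcal N_\alpha$ of $\mathrm{fin}^{\otimes\alpha}$ for every $1\le\alpha<\omega_1$.

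For a filter $\mathcal F$ on $S$, write $\mathcal F\le_K U$ if there is $\pi:\omega\to S$ such that $\pi^{-1}[A]\in U$ for all $A\in\mathcal F$. Call $U$ **ranked** if $\mathcal F\not\le_K U$ for some iterated Fréchet filter $\mathcal F$.

It is standard that $U$ is a P-point exactly when $\mathcal N_2\not\le_K U$. Our first theorem allows any countable ordinal in place of $2$.

**Theorem A.** *If $U$ is ranked, then $U\cdot U\equiv_T U\times\omega^\omega$. Hence an ultrafilter $U$ is a strong P-point if and only if it is ranked and $U<_T U\cdot U$.*

**Corollary 1.2.** *Let $I$ be a Borel ideal on $\omega$ containing the finite sets, and suppose that $\mathcal P(\omega)/I$ adds no reals. Then its generic ultrafilter is ranked and Tukey-idempotent.*

This answers [3, Question 5.2] negatively for all Borel ideals. The next theorem shows that the hypothesis of Theorem A cannot be dropped in ZFC.

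**Theorem B.** *Assume CH. For every P-point $V$ there is a non-P-point $U$ such that*
$$U\cdot V\equiv_T U<_T U\cdot U\equiv_T V\cdot U .$$

**Theorem C.** *Assume $\diamondsuit$. Then $U$ in Theorem B can be chosen so that $U\cdot U$ is Tukey top and $U$ is not. Moreover, there are two such ultrafilters whose Cartesian product is Tukey top.*

**Corollary 1.3.** *Each of the following statements is independent of ZFC.*

1. *The strong P-points are exactly the ultrafilters that are not Tukey-idempotent.*
2. *$U\cdot V\equiv_T V\cdot U$ for all ultrafilters $U,V$.*
3. *The Fubini product of two non-top ultrafilters is non-top.*
4. *The Cartesian product of two non-top ultrafilters is non-top.*

*Proof.* In the model of [6] every ultrafilter is Tukey top, so every ultrafilter is idempotent and, by Theorem 1.1, none is a strong P-point. All four statements hold there. P-points exist under CH. Thus (1) and (2) fail under CH by Theorem B, and (3) and (4) fail under $\diamondsuit$ by Theorem C. ∎

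## 2. Tukey preliminaries

For directed sets, $P\le_T Q$ means that some map $P\to Q$ sends unbounded sets to unbounded sets. We use these standard facts.

* A monotone map $Q\to P$ with cofinal range gives $P\le_T Q$.
* $P\times Q$ is the least upper bound of $P$ and $Q$ in the Tukey order.
* A directed set of size $\mathfrak c$ is Tukey top if and only if it contains a sequence $(p_\alpha)_{\alpha<\mathfrak c}$ such that $\{p_\alpha:\alpha\in S\}$ is unbounded for every infinite $S\subseteq\mathfrak c$.
* A nonempty family $\mathcal X\subseteq U$ is bounded if and only if $\bigcap\mathcal X\in U$.

We also use Milovich's formula [11, Lemma 5.1]: for all ultrafilters $U,V$,
$$U\cdot V\equiv_T U\times V^\omega. \tag{2.1}$$
The map $f\mapsto(\omega\setminus f(n))_n$ witnesses $\omega^\omega\le_T U^\omega$. Therefore
$$U\times\omega^\omega\le_T U^\omega\equiv_T U\cdot U. \tag{2.2}$$

## 3. The ZFC theorem

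Every iterated Fréchet filter has a *monotone base*: a base $\{N(f):f\in\omega^\omega\}$ such that $f\le g$ implies $N(f)\supseteq N(g)$. This is clear for the trivial filter. If each $\mathcal F_n$ has a monotone base $N_n$, then the sets
$$\bigcup_{n\ge m}\{n\}\times N_n(f_n) \tag{3.1}$$
form a base for the Fréchet sum. They are indexed monotonically by $\omega\times(\omega^\omega)^\omega$, which is order isomorphic to $\omega^\omega$.

**Proof of Theorem A.** Suppose that $U^\omega\not\le_T U\times\omega^\omega$. We show by induction that every iterated Fréchet filter is $\le_K U$. By (2.2), this proves the first assertion.

The trivial filter is $\le_K U$. Let $\mathcal F$ be the Fréchet sum of iterated Fréchet filters $\mathcal F_n$. Suppose that $\pi_n$ witnesses $\mathcal F_n\le_K U$, and let $N_n$ be a monotone base for $\mathcal F_n$. Define
$$\Phi:U\times(\omega^\omega)^\omega\to U^\omega,\qquad \Phi(X,\vec f)_n=X\cap\bigcap_{i\le n}\pi_i^{-1}[N_i(f_i)].$$
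This map is monotone, so by assumption its range is not cofinal. Choose $(Y_n)_n\in U^\omega$ such that
$$\text{no pair }(X,\vec f)\text{ satisfies }\Phi(X,\vec f)_n\subseteq Y_n\text{ for all }n. \tag{3.2}$$
Shrinking the $Y_n$ preserves (3.2), so we may assume that they decrease and have empty intersection. Put
$$b(x)=\min\{n:x\notin Y_n\},\qquad \pi(x)=\bigl(b(x),\pi_{b(x)}(x)\bigr).$$
Then $\{x:b(x)>n\}=Y_n\in U$ for every $n$.

Fix $\vec f$ and let
$$X=\{x:\pi_{b(x)}(x)\notin N_{b(x)}(f_{b(x)})\}.$$
If $X\in U$, then every $x\in\Phi(X,\vec f)_n$ satisfies $b(x)>n$, contradicting (3.2). Hence $X\notin U$. The preimage of the set (3.1) under $\pi$ is $\{x:b(x)\ge m\}\setminus X$, which belongs to $U$. Thus $\pi$ witnesses $\mathcal F\le_K U$, completing the induction.

For the second assertion, suppose that $U$ is ranked and $U<_T U\cdot U$. Then $U<_T U\times\omega^\omega$, so $\omega^\omega\not\le_T U$. By Theorem 1.1, $U$ is a strong P-point.

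For the converse, by Theorem 1.1 it suffices to check that every P-point $U$ is ranked. Suppose that $\pi$ witnesses $\mathcal N_2\le_K U$. Take a pseudo-intersection $X\in U$ of the sets $\pi^{-1}[(\omega\setminus n)\times\omega]$. All sections of $\pi[X]$ are finite, so its complement belongs to $\mathcal N_2$. The preimage of that complement misses $X$, a contradiction. ∎

The next lemma goes back to Katětov [10]; see also Debs and Saint Raymond [7].

**Lemma 3.1.** *For every Borel set $B\subseteq2^\omega$ there are an iterated Fréchet filter $\mathcal F$ on a set $S$ and a continuous map $h:2^\omega\to\mathcal P(S)$ such that $h(z)\in\mathcal F$ for $z\in B$ and $S\setminus h(z)\in\mathcal F$ for $z\notin B$.*

*Proof.* For clopen $B$, use the trivial filter. Suppose that $(\mathcal F_n,h_n)$ works for $B_n$ and that the characteristic functions of the $B_n$ converge pointwise to that of $B$. Then the Fréchet sum of the $\mathcal F_n$, with $h(z)=\bigcup_n\{n\}\times h_n(z)$, works for $B$. The monotone class theorem finishes the proof. ∎

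**Proof of Corollary 1.2.** Since the Borel hierarchy does not collapse, there is a Borel set $B\subseteq 2^\omega$ that is not a continuous preimage of $I$. Take $\mathcal F$ and $h$ from Lemma 3.1. No reals are added, so $\mathcal F$ is still an iterated Fréchet filter in the extension.

Let $U$ be the generic ultrafilter, and suppose that $\pi$ witnesses $\mathcal F\le_K U$. Then $\pi$ lies in the ground model, and some condition $X\notin I$ forces that it is a witness. Hence $X\setminus\pi^{-1}[A]\in I$ for every $A\in\mathcal F$. Since $X\notin I$, it follows that
$$z\in B\iff X\setminus\pi^{-1}[h(z)]\in I .$$
This contradicts the choice of $B$. So $U$ is ranked.

By [3, Theorem 3.9], if $I$ is analytic and $\mathcal P(\omega)/I$ adds no reals, then the generic ultrafilter is Tukey above $\omega^\omega$. Theorem A now gives $U\cdot U\equiv_T U\times\omega^\omega\equiv_T U$. ∎

## 4. Tools for the counterexamples

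Fix a P-point $V$ for the rest of the paper.

### Countable subsets of $\beta\omega$

A *point* is a member of $\beta\omega$, and we identify $\omega$ with the set of principal points. For $A\subseteq\omega$, let $[A]=\{q\in\beta\omega:A\in q\}$. For a sequence of points $(d_i)$, put
$$V\text{-}\lim_i d_i=\{A\subseteq\omega:\{i:A\in d_i\}\in V\}.$$

We write $E'$ for the set of accumulation points of $E\subseteq\beta\omega$. Thus $q\in E'$ if and only if every $A\in q$ belongs to infinitely many members of $E$. The set $E'$ is closed, it is nonempty when $E$ is infinite, and $\overline E=E\cup E'$.

Call $E$ *separated* if there are pairwise disjoint sets $P_e\in e$ for $e\in E$. In that case $E$ is countable, $E\cap E'=\emptyset$, and disjoint subsets of $E$ have disjoint closures. Every infinite set of points has an infinite separated subset.

We need the following classical fact, usually attributed to Frolík.

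**Lemma 4.1.** *If $E_0,E_1\subseteq\beta\omega$ are countable and $\overline{E_0}\cap E_1=E_0\cap\overline{E_1}=\emptyset$, then $\overline{E_0}\cap\overline{E_1}=\emptyset$.*

*Proof.* We may write $E_0=\{a_i:i<\omega\}$ and $E_1=\{b_i:i<\omega\}$. Choose $S_i\in a_i$ and $T_i\in b_i$ with $[S_i]\cap E_1=[T_i]\cap E_0=\emptyset$. The set $S=\bigcup_i(S_i\setminus\bigcup_{j\le i}T_j)$ belongs to every $a_i$. It belongs to no $b_j$, because $S\cap T_j\subseteq\bigcup_{i<j}S_i$. ∎

### Good sets

The next notion adapts the argument of Dobrinen and Todorcevic [8] that Fubini iterates of P-points are basically generated.

A countable set $D$ with $\omega\subseteq D\subseteq\beta\omega$ is **good** if it has the following property. Whenever $C_k\subseteq\omega$ ($k<\omega$) and each $d\in D$ contains $C_k$ for only finitely many $k$, there is an infinite $K\subseteq\omega$ such that
$$\text{for every }d\in D\text{ there is }l<\omega\text{ with }\bigcup_{k\in K\setminus l}C_k\notin d. \tag{4.1}$$
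A point is **tame** if it belongs to a good set.

**Lemma 4.2.**

1. *The set $\omega$ is good, and a countable union of good sets is good.*
2. *If $D$ is good, $d_i\in D$ for all $i$, and $q=V\text{-}\lim_i d_i$, then $D\cup\{q\}$ is good.*

*In particular, every countable set of tame points is contained in a good set, and $V$-limits of tame points are tame.*

*Proof.* (1) For $D=\omega$, take $K=\omega$. For a union of good sets $D_m$, choose infinite sets $K_0\supseteq K_1\supseteq\cdots$ such that $K_m$ satisfies (4.1) for $D_m$. Any infinite pseudo-intersection of the $K_m$ works for the union.

(2) Suppose that each point of $D\cup\{q\}$ contains $C_k$ for only finitely many $k$. Take $K$ satisfying (4.1) for $D$. After deleting finitely many elements of $K$, we have
$$H_k:=\{i:C_k\in d_i\}\notin V\qquad(k\in K).$$
As $V$ is a P-point, there is $Y\in V$ with $Y\cap H_k$ finite for all $k\in K$. Each $i$ belongs to $H_k$ for only finitely many $k$. We may therefore thin $K$ so that the sets $Y\cap H_k$, $k\in K$, are pairwise disjoint.

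Split $K$ into two infinite parts. For at least one of them, say $K^*$, the set $H=\bigcup_{k\in K^*}H_k$ is not in $V$. If $i\notin H$, then $C_k\notin d_i$ for every $k\in K^*$. Together with (4.1), this gives $\bigcup_{k\in K^*}C_k\notin d_i$. Hence $\bigcup_{k\in K^*}C_k\notin q$, and $K^*$ works for $D\cup\{q\}$. ∎

**Lemma 4.3.** *Let $D$ be good and let $X,X_0,X_1,\ldots\subseteq\omega$. Suppose that each $d\in D\cap[X]$ contains $X_k$ for all but finitely many $k$. Then there is an infinite $K$ such that $\bigcap_{k\in K}X_k$ belongs to every $d\in D$ that contains $X$ and all the $X_k$.*

*Proof.* Apply goodness to $C_k=X\setminus X_k$. If $d\in D$ contains $X$ and all the $X_k$, then it contains no $C_k$. By (4.1), it does not contain $\bigcup_{k\in K}C_k$. So it contains $X\cap\bigcap_{k\in K}X_k$. ∎

**Lemma 4.4.** *If $E$ is an infinite set of tame points, then $E'$ contains an infinite separated set of tame points, each of which is a $V$-limit of points of $E$.*

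*Proof.* Pass to an infinite separated subset of $E$ and partition it into infinitely many infinite pieces. Take the $V$-limit of an injective enumeration of each piece. The unions of the sets $P_e$ over the pieces separate these limits. ∎

### Chains

Both counterexamples are determined by decreasing chains of separable closed sets. Such chains are familiar from constructions of descending sequences in the Rudin–Frolík order; see [9] and its references.

Fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$, and let
$$R_0=\{V\text{-}\lim_i\langle n,i\rangle:n<\omega\}.$$
This is an infinite separated set of tame points. A **chain** is a sequence $(R_\alpha)_{\alpha<\omega_1}$ of countably infinite sets of tame points, starting with this $R_0$, such that the sets $F_\alpha:=R_\alpha'$ satisfy:

* **(C1)** $R_\beta\subseteq F_\alpha$ whenever $\alpha<\beta$;
* **(C2)** for every $Z\subseteq\omega$, some $F_\alpha$ is contained in $[Z]$ or in $[\omega\setminus Z]$.

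**Lemma 4.5.** *For a chain, the sets $F_\alpha$ decrease and their intersection consists of a single nonprincipal point $U$. A set $X$ belongs to $U$ if and only if $F_\alpha\subseteq[X]$ for some $\alpha$. The ultrafilter $U$ is not a P-point, and*
$$U\cdot V\equiv_T U,\qquad V\cdot U\equiv_T U\cdot U.$$

*Proof.* For $\alpha<\beta$ we have $F_\beta\subseteq\overline{R_\beta}\subseteq F_\alpha$. Compactness and (C2) give the first two assertions.

Since $U\in\overline{R_0}\setminus R_0$, it is the limit of the displayed enumeration of $R_0$ along some nonprincipal ultrafilter $V_0$. Thus $U$ is isomorphic to $V_0\cdot V$, and so is not a P-point. By (2.1), $V\le_T V^\omega\le_T U$. Applying (2.1) again,
$$U\cdot V\equiv_T U\times V^\omega\equiv_T U,\qquad V\cdot U\equiv_T V\times U^\omega\equiv_T U^\omega\equiv_T U\cdot U.\qquad∎$$

## 5. Proof of Theorem B

By Lemma 4.5 and (2.2), it suffices to construct a chain whose ultrafilter satisfies $U^\omega\not\le_T U$.

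### The construction

Using CH, enumerate $\mathcal P(\omega)$ as $(Z_\xi)_{\xi<\omega_1}$, and enumerate the countable subsets of $\mathcal P(\omega)\times\mathcal P(\omega)$ as $(T_\xi)_{\xi<\omega_1}$. For a nonempty set $T$ of pairs, put
$$G(T)=\Bigl(\bigcup_{(A,X)\in T}A\Bigr)\cap\Bigl(\bigcap_{(A,X)\in T}X\Bigr).$$
In this construction every $R_\alpha$ will be separated.

*Successor step.* Suppose that $R_\xi$ is given. If there is a nonempty $T\subseteq T_\xi$ for which $R_\xi\cap[G(T)]$ is infinite, choose one and let $E=R_\xi\cap[G(T)]$. Otherwise let $E=R_\xi$. Shrink $E$ to an infinite set contained in $[Z_\xi]$ or in $[\omega\setminus Z_\xi]$. Choose $R_{\xi+1}\subseteq E'$ by Lemma 4.4.

*Limit step.* For a limit $\delta$, choose a strictly increasing sequence $(\gamma_m)$ cofinal in $\delta$ and points $e_m\in R_{\gamma_m}$. These points are distinct, by (C1) and because $R_\alpha\cap F_\alpha=\emptyset$. Let $E=\{e_m:m<\omega\}$. For each $\alpha<\delta$, all but finitely many $e_m$ lie in $F_\alpha$, so $E'\subseteq F_\alpha$. Choose $R_\delta\subseteq E'$ by Lemma 4.4.

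This gives a chain. Let $U$ be its ultrafilter. The successor step ensures the following.

**(5.1)** If $[G(T)]$ meets $F_\xi$ for some nonempty $T\subseteq T_\xi$, then $G(T^*)\in U$ for some nonempty $T^*\subseteq T_\xi$.

Put $D_\alpha=\omega\cup\bigcup_{\xi<\alpha}R_\xi$. Each point of $R_\alpha$ is a $V$-limit of points of $D_\alpha$. By Lemma 4.2 and induction, $D_\alpha$ is good for every $\alpha<\omega_1$.

### There is no Tukey map

Enumerate $R_\alpha$ injectively as $\{r^\alpha_n:n<\omega\}$, and choose sets $A^\alpha_n\in r^\alpha_n$ that are pairwise disjoint for fixed $\alpha$. Since $U\in R_\alpha'$, no $A^\alpha_n$ belongs to $U$. Hence
$$y_\alpha=(\omega\setminus A^\alpha_n)_{n<\omega}\in U^\omega .$$

Let $\varphi:U^\omega\to U$ be any map, and put $X_\alpha=\varphi(y_\alpha)$. We find an unbounded set of $y_\alpha$'s whose image is bounded.

As $X_\alpha\in U$ and $U\in R'_\alpha$, the set $X_\alpha$ belongs to some $r^\alpha_n$. Fix $n$ and an uncountable $L\subseteq\omega_1$ such that
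$$X_\alpha\in r^\alpha_n\qquad(\alpha\in L).$$
Take a countable $M\prec H(\theta)$, for a large regular $\theta$, containing all these objects. Let $\gamma=M\cap\omega_1$, so that $D_\gamma\subseteq M$. By elementarity, for each $\alpha<\gamma$ there is $\eta<\gamma$ with $F_\eta\subseteq[X_\alpha]$. Consequently,
$$R_\zeta\subseteq[X_\alpha]\qquad\text{whenever }\alpha<\gamma\le\zeta. \tag{5.2}$$

Choose $\xi$ with
$$T_\xi=\{(A^\alpha_n,X_\alpha):\alpha\in L\cap\gamma\},$$
and choose $\beta\in L$ above both $\xi$ and $\gamma$. Enumerate $D_\gamma$ as $\{d_i:i<\omega\}$. For each $k$ there is $\alpha_k\in L\cap\gamma$ such that
$$A^{\alpha_k}_n\cap k=A^\beta_n\cap k\qquad\text{and}\qquad (X_{\alpha_k}\in d_i\iff X_\beta\in d_i)\ \text{ for all }i<k .$$
Indeed, these conditions prescribe a finite pattern that belongs to $M$ and is realized by $\beta\in L$, so elementarity applies.

Every $d\in D_{\beta+1}\cap[X_\beta]$ contains $X_{\alpha_k}$ for all but finitely many $k$. For $d\in D_\gamma$ this follows from the choice of the $\alpha_k$, and for the other points it follows from (5.2). Also, $r^\beta_n$ contains $X_\beta$ and, by (5.2), every $X_{\alpha_k}$. Lemma 4.3 gives an infinite $K$ with
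$$\bigcap_{k\in K}X_{\alpha_k}\in r^\beta_n .$$
Since $K$ is infinite, we also have
$$\bigcup_{k\in K}A^{\alpha_k}_n\supseteq A^\beta_n\in r^\beta_n .$$
Thus $T=\{(A^{\alpha_k}_n,X_{\alpha_k}):k\in K\}\subseteq T_\xi$ satisfies $r^\beta_n\in[G(T)]\cap F_\xi$. By (5.1), there is a nonempty $S\subseteq L\cap\gamma$ with
$$\bigcup_{\alpha\in S}A^\alpha_n\in U\qquad\text{and}\qquad\bigcap_{\alpha\in S}X_\alpha\in U .$$
The first statement shows that $\{y_\alpha:\alpha\in S\}$ is unbounded in coordinate $n$. The second shows that its image under $\varphi$ is bounded. Hence $U^\omega\not\le_T U$. ∎

## 6. Proof of Theorem C

We now construct a chain and sets $A^\alpha_n\notin U$ such that *every* infinite $S\subseteq\omega_1$ satisfies $\bigcup_{\alpha\in S}A^\alpha_n\in U$ for some $n$. For $S$ of order type $\omega$, the number $n$ is chosen at stage $\sup S$. This freedom lets us use $\diamondsuit$ at the same stage to prevent $U$ from being top.

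### Auxiliary points

**Lemma 6.1.** *Let $E$ be an infinite set of tame points and let $h<\omega$. There are nonempty countable sets $W_0,\dots,W_h\subseteq E'$ of tame points such that:*

* **(a)** *$\overline{W_0}\subseteq\overline{W_1}\subseteq\dots\subseteq\overline{W_h}$;*
* **(b)** *if $n<j\le h$, $w\in W_n$, and $\mathcal C\subseteq w$ is countable, then there is a tame $q\in\overline{W_j}\setminus\overline{W_{j-1}}$ with $\mathcal C\subseteq q$.*

*Proof.* By Lemma 4.4, choose tame points $w_t\in E'$ and pairwise disjoint sets $P_t\in w_t$, indexed by the sequences $t\in\omega^h$. For shorter sequences $s$, define by downward recursion
$$w_s=V\text{-}\lim_l w_{s^\frown l},\qquad P_s=\bigcup_l P_{s^\frown l}.$$
Each $w_s$ is a tame point of $E'$ containing $P_s$, and the sets $P_s$ on each level are pairwise disjoint. Put $W_n=\{w_s:s\in\omega^n\}$. Then $W_n\subseteq W_{n+1}'$ for $n<h$, which gives (a).

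For (b), choose sets $C_0\supseteq C_1\supseteq\cdots$ in $w$ such that every member of $\mathcal C$ includes some $C_i$. Since $w\in\overline{W_{j-1}}\subseteq W_j'$, there are distinct $t_i\in\omega^j$ with $C_i\in w_{t_i}$. By passing to a subsequence, we may arrange that
$$\{l:s^\frown l=t_i\text{ for some }i\}\notin V\qquad\text{for every }s\in\omega^{j-1}. \tag{6.1}$$
Indeed, this already holds if no $s\in\omega^{j-1}$ is extended by infinitely many $t_i$. Otherwise keep only the $t_i$ extending one such $s$, split them into two infinite parts, and keep a part whose set of last entries is not in $V$.

Let $q=V\text{-}\lim_i w_{t_i}$ and $P=\bigcup_iP_{t_i}$. Then $q$ is a tame point of $\overline{W_j}$ that contains $P$ and every $C_i$. By (6.1), $P$ belongs to no point of $W_{j-1}$. Hence $q\notin\overline{W_{j-1}}$. ∎

### The construction

Enumerate $\mathcal P(\omega)$ as $(Z_\alpha)_{\alpha<\omega_1}$. By $\diamondsuit$, fix sequences $(X^\delta_\alpha)_{\alpha<\delta}$ of subsets of $\omega$, for $\delta<\omega_1$, such that every sequence $(X_\alpha)_{\alpha<\omega_1}$ of subsets of $\omega$ is *guessed* at stationarily many $\delta$. This means that $X^\delta_\alpha=X_\alpha$ for all $\alpha<\delta$.

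Write each $\alpha<\omega_1$ as $\lambda+h(\alpha)$, where $\lambda$ is zero or a limit and $h(\alpha)<\omega$. Along with a chain $(R_\alpha)$, we construct:

* countable sets $W^\alpha_0,\dots,W^\alpha_{h(\alpha)}$ of tame points obtained from Lemma 6.1, with $W^\alpha_n=\emptyset$ for $n>h(\alpha)$;
* sets $A^\alpha_n\subseteq\omega$ for $n<\omega$.

Put $W_n^{<\alpha}=\bigcup_{\gamma<\alpha}W^\gamma_n$ and $L^\alpha_n=\overline{W_n^{<\alpha}}$. Besides (C1), we maintain the following for all $n$:

* **(I1)** $\overline{W^\alpha_n}\subseteq F_\alpha\setminus F_{\alpha+1}$;
* **(I2)** $L^\alpha_n\subseteq[A^\alpha_n]$ and $[A^\alpha_n]\cap F_\alpha=\emptyset$.

The sets $W^\alpha_n$ are chosen together with $R_{\alpha+1}$. Disjoint closed subsets of $\beta\omega$ are separated by a clopen set. So $A^\alpha_n$ can be chosen to satisfy (I2) as soon as we know that $L^\alpha_n\cap F_\alpha=\emptyset$. For $\alpha=0$ this is trivial.

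**Successor step.** Choose an infinite separated $E\subseteq R_\alpha$ contained in $[Z_\alpha]$ or in $[\omega\setminus Z_\alpha]$. Split it into infinite sets $E_0,E_1$. Choose $R_{\alpha+1}\subseteq E_0'$ by Lemma 4.4, and choose the sets $W^\alpha_n\subseteq E_1'$ by Lemma 6.1.

The sets $E_0'$ and $E_1'$ are disjoint closed subsets of $F_\alpha$, and $F_{\alpha+1}\subseteq E_0'$. This gives (C1), (I1), and the instance of (C2) for $Z_\alpha$. Moreover, $L^{\alpha+1}_n=L^\alpha_n\cup\overline{W^\alpha_n}$ misses $F_{\alpha+1}$.

**Limit step.** Let $\delta$ be a limit, and put $H=\bigcap_{\gamma<\delta}F_\gamma$. We begin with two observations.

For $\gamma<\delta$ we have $L^\delta_n\subseteq L^\gamma_n\cup\overline{W^\gamma_n}\cup F_{\gamma+1}$. By (I1) and (I2),
$$L^\delta_n\cap(F_\gamma\setminus F_{\gamma+1})=\overline{W^\gamma_n}. \tag{6.2}$$
Also, $H$ misses $W_n^{<\delta}$ by (I1). Lemma 4.1, applied to $Q$ and $W_n^{<\delta}$, therefore gives the following.

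**(6.3)** If $Q$ is countable, $Q\cap L^\delta_n=\emptyset$ and $Q'\subseteq H$, then $\overline Q\cap L^\delta_n=\emptyset$.

Call $Y\subseteq\omega$ **$n$-large at $\delta$** if there is a strictly increasing sequence $(\gamma_m)$, cofinal in $\delta$, such that
$$h(\gamma_m)\ge m\quad\text{and}\quad[Y]\cap W^{\gamma_m}_n\ne\emptyset\qquad\text{for all }m .$$
The set $\omega$ is $0$-large at $\delta$.

If there are an infinite $S\subseteq\delta$ and an $n$ such that $\bigcap_{\alpha\in S}X^\delta_\alpha$ is $n$-large at $\delta$, call $\delta$ *active*. In that case choose such $S$ and $n$, and put
$$Y_\delta=\bigcap_{\alpha\in S}X^\delta_\alpha,\qquad n_\delta=n.$$
Otherwise put $Y_\delta=\omega$ and $n_\delta=0$.

In either case, choose $(\gamma_m)$ witnessing that $Y_\delta$ is $n_\delta$-large at $\delta$, and choose $w_m\in[Y_\delta]\cap W^{\gamma_m}_{n_\delta}$. By (I2), every member of the countable family
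$$\mathcal C_m=\{Y_\delta\}\cup\{A^\beta_{n_\delta}:\gamma_m<\beta<\delta\}$$
belongs to $w_m$. For $n_\delta<j\le m$, Lemma 6.1(b) gives a tame point
$$q_{j,m}\in\overline{W^{\gamma_m}_j}\setminus\overline{W^{\gamma_m}_{j-1}}\qquad\text{with}\qquad\mathcal C_m\subseteq q_{j,m}.$$
For $j>n_\delta$, put
$$Q_j=\{q_{j,m}:m\ge j\},\qquad r_j=V\text{-}\lim_i q_{j,j+i},$$
and define $R_\delta=\{r_j:j>n_\delta\}$.

We check the requirements. Each $r_j$ is tame. By (I1), $q_{j,m}\in F_{\gamma_m}\setminus F_{\gamma_m+1}$. So for fixed $j$ these points are distinct, and $r_j\in Q_j'\subseteq H$. This gives (C1).

Clearly $r_j\in L^\delta_j$. If $n<j$, then $Q_j$ misses $L^\delta_n$, by (6.2) and Lemma 6.1(a). Hence $r_j\notin L^\delta_n$ by (6.3). It follows that the $r_j$ are distinct, so $R_\delta$ is infinite.

Finally, fix $n$ and apply (6.3) to $Q=\{r_j:j>\max(n,n_\delta)\}$. Since $Q'=F_\delta$, we obtain $F_\delta\cap L^\delta_n=\emptyset$. This completes the construction.

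### Properties of the ultrafilter

Let $U$ be the ultrafilter of the chain. By (I2), no $A^\alpha_n$ belongs to $U$.

**Lemma 6.2.** *Let $\delta<\omega_1$ be a limit ordinal.*

1. *$Y_\delta\in U$.*
2. *If $S$ is a cofinal subset of $\delta$, then $\bigcup_{\beta\in S}A^\beta_{n_\delta}\in U$.*
3. *Every $X\in U$ is $j$-large at $\delta$ for some $j$.*

*Proof.* We use the notation of stage $\delta$. The sets in (1) and (2) belong to every $q_{j,m}$, hence to every $r_j$, hence to $U\in\overline{R_\delta}$.

If $X\in U$, then $X\in r_j$ for some $j$, so $X\in q_{j,m}$ for infinitely many $m$. For each such $m$, the set $[X]$ meets $W^{\gamma_m}_j$. The corresponding subsequence of $(\gamma_m)$ witnesses (3). ∎

**The square $U\cdot U$ is Tukey top.** Let $y_\alpha=(\omega\setminus A^\alpha_n)_n\in U^\omega$. Given an infinite $S\subseteq\omega_1$, let $\delta$ be the supremum of its first $\omega$ elements. By Lemma 6.2(2), the set $\{y_\alpha:\alpha\in S\}$ is unbounded in coordinate $n_\delta$. Since $\mathfrak c=\omega_1$, the order $U^\omega\equiv_T U\cdot U$ is Tukey top.

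**The ultrafilter $U$ is not Tukey top.** Let $(X_\alpha)_{\alpha<\omega_1}$ be any sequence in $U$. We find an infinite $S$ with $\bigcap_{\alpha\in S}X_\alpha\in U$.

For each $\gamma$, choose a good set $D^\gamma\supseteq\bigcup_nW^\gamma_n$. Take a countable $M\prec H(\theta)$ containing the construction and the sequences $(D^\gamma)$ and $(X_\alpha)$, such that $(X_\alpha)$ is guessed at $\delta=M\cap\omega_1$. The set $D=\bigcup_{\gamma<\delta}D^\gamma$ is good and is contained in $M$. Enumerate it as $\{d_i:i<\omega\}$, and fix a sequence $(\delta_k)$ cofinal in $\delta$. By Lemma 6.2(3), fix $j$ such that $X_\delta$ is $j$-large at $\delta$.

We recursively choose $\eta_k,\alpha_k<\delta$ and $v_k\in D$. At step $k$, do the following.

1. Choose $\eta_k$ above $\delta_k$ and all earlier $\eta_i$, together with a point $v_k\in W^{\eta_k}_j\cap[X_\delta]$, so that $h(\eta_k)\ge k$ and $F_{\eta_k}\subseteq[X_{\alpha_i}]$ for all $i<k$. By elementarity, the last condition holds for all sufficiently large $\eta_k<\delta$. So the choice is possible because $X_\delta$ is $j$-large at $\delta$.
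2. Choose $\alpha_k<\delta$, above all earlier $\alpha_i$, so that $X_{\alpha_k}$ and $X_\delta$ belong to the same members of $\{d_0,\dots,d_k,v_0,\dots,v_k\}$. This finite pattern belongs to $M$ and is realized by $\delta$, so the choice is possible by elementarity.

Each $v_k$ contains $X_\delta$ and every $X_{\alpha_i}$. For $i<k$ this holds because $v_k\in F_{\eta_k}$, and for $i\ge k$ it holds by the choice of $\alpha_i$. Moreover, each point of $D\cap[X_\delta]$ contains $X_{\alpha_i}$ for all but finitely many $i$. By Lemma 4.3, there is an infinite $K$ such that
$$\bigcap_{i\in K}X_{\alpha_i}\in v_k\qquad\text{for every }k .$$
This intersection is therefore $j$-large at $\delta$.

Since $(X_\alpha)$ is guessed at $\delta$, the ordinal $\delta$ is active. Hence $Y_\delta=\bigcap_{\alpha\in S}X_\alpha$ for some infinite $S\subseteq\delta$, and this set belongs to $U$ by Lemma 6.2(1). So $U$ is not Tukey top. Together with Lemma 4.5, this proves the first assertion of Theorem C.

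**The Cartesian product.** Use a $\diamondsuit$-sequence that also guesses a bit $\varepsilon_\delta\in\{0,1\}$. Thus, for each $\varepsilon\in\{0,1\}$, every sequence is guessed at stationarily many $\delta$ with $\varepsilon_\delta=\varepsilon$.

Run the construction once for each $\varepsilon$, using the default choice $Y_\delta=\omega$, $n_\delta=0$ whenever $\varepsilon_\delta\ne\varepsilon$. This produces ultrafilters $U_\varepsilon$ and sets $A^{\alpha,\varepsilon}_n$. The arguments above apply to each $U_\varepsilon$; in the last one, choose $\delta$ with $\varepsilon_\delta=\varepsilon$.

At every limit $\delta$, at least one of the two constructions has $n_\delta=0$. By Lemma 6.2(2), for every infinite $S\subseteq\omega_1$ the set
$$\{(\omega\setminus A^{\alpha,0}_0,\ \omega\setminus A^{\alpha,1}_0):\alpha\in S\}$$
is unbounded in $U_0\times U_1$. Hence $U_0\times U_1$ is Tukey top. ∎

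We do not know whether CH suffices for Theorem C, or whether Corollary 1.2 extends to all analytic ideals.
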